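\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand\CC{\mathbb{C}}
\newcommand\FSA{\mathcal{A}}
\newcommand\FSF{\mathcal{F}}
\newcommand\DAHA{\tilde{\mathfrak{H}}}
\newcommand\AWQ{\widetilde{AW}(3,Q_0)}
\newcommand\tB{\widetilde B}
\newcommand\tD{\widetilde D}
\newcommand\tr[1]{\langle #1\rangle}
\newcommand\ep{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\allowdisplaybreaks

\title{A Short Proof of the Embedding of the Centrally Extended\\
Zhedanov Algebra in the Rank One Double Affine Hecke Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

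\begin{document}
\maketitle

\begin{abstract}
Koornwinder showed that a central extension of Zhedanov's algebra $AW(3)$, with
the value of the Casimir operator prescribed, acts faithfully on the Laurent
polynomials and embeds in the double affine Hecke algebra (DAHA) of type
$(C_1^\vee,C_1)$. A short proof is given which can be checked by hand. All
relations, the Casimir relation included, are obtained by applying one linear
map to three elementary identities in the DAHA. Injectivity is read off from two
$2\times2$ matrices. Neither Askey--Wilson polynomials nor a basis of the DAHA
are used.
\end{abstract}

\section{Introduction}

In 1991 Zhedanov \cite{Zh} described the bispectrality of the Askey--Wilson
polynomials by means of an algebra $AW(3)$. It is generated by their
$q$-difference operator $K_0$ and by the operator $K_1$ of multiplication by the
variable. A second algebraic setting for these polynomials came from Cherednik's
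double affine Hecke algebras \cite{Ch}. The one which is relevant here, denoted
by $\DAHA$, has type $(C_1^\vee,C_1)$; see Sahi \cite{Sa}, Noumi \& Stokman
\cite{NS} and Macdonald \cite[Ch.~6]{Ma}. Koornwinder
\cite[Theorem~6.2, Corollary~6.3]{K1} connected the two settings. He adjoined a
central element $T_1$ to $AW(3)$, fixed the value of the Casimir operator, and
proved that the resulting algebra $\AWQ$ acts faithfully on the Laurent
polynomials and embeds in $\DAHA$.

I know two earlier proofs of the embedding. In \cite{K1} the relations are
checked on $q$-difference-reflection operators with the help of computer algebra.
Faithfulness is then proved for both algebras, by means of symmetric and
non-symmetric Askey--Wilson polynomials and a PBW-type theorem for $\DAHA$. The
other proof starts with Ito \& Terwilliger \cite{IT}, who derived the
$q$-commutator relations by hand inside the DAHA. It was completed, in a more
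general universal setting, by Terwilliger \cite{Te}. He constructs a basis of the
DAHA with reduction rules (\S7), then computes the image of the Casimir element
(\S\S8--9), and then proves injectivity (\S\S10--12).

The present proof shortens the last two steps and makes the first one
unnecessary. For the Casimir relation, let $t$ be a suitable multiple of $T_1$.
The map $\Phi(h)=th-ht^{-1}$ sends $\DAHA$ into the centralizer of $t$, and it is
left and right linear over this centralizer. It therefore suffices to expand the
product of an element of the centralizer with a \emph{single Hecke generator},
which takes two lines, and to apply $\Phi$. For injectivity, we only keep track
of the two extreme coefficients of a Laurent polynomial. On these coefficients
$K_0$ acts as a scalar, $K_1$ as the identity and $T_1$ as a constant non-scalar
matrix.

Several ingredients are taken from earlier work. The identities \eqref{lin} and
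their cyclic symmetry are due to \cite[\S\S4--5]{IT}. Identity \eqref{quad} is a
form of \cite[Theorem~4.4]{Te}; it is the $q$-analogue of Fricke's cubic
relation, known from Oblomkov \cite{Ob} for $q=1$ and from the skein algebra of
the four-punctured sphere \cite{BP,BS}. My contribution here is its short
derivation. I claim no novelty for the map $\Phi$ itself: it is a
denominator-free version of the spherical and antispherical projections of
\cite{K2} (see Remark~\ref{proj}), and as far as I recall it also occurs in
\cite{Te}. The spanning set and the comparison of top degree terms follow
\cite[Lemma~2.1, Theorem~2.2]{K1}, but monomials now replace the
eigenfunctions. The triangularity which makes this possible is standard in DAHA
theory. Everything that is needed will be proved below.

Section~\ref{sAW} defines $\AWQ$ and gives a spanning set. Section~\ref{sH}
treats $\DAHA$ and its basic representation. The identities obtained from $\Phi$
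are in Section~\ref{sPhi}. In Section~\ref{sEmb} their coefficients are matched
with the constants of \cite{K1}, and the main result is stated and proved.

\bigskip\noindent
{\bf Conventions}\\
The numbers $q,a,b,c,d$ are complex and nonzero, and $q$ is not a root of unity.
The further condition $abcd\ne q^{-m}$ $(m=0,1,2,\ldots)$ of \cite{K1} will not
be needed. We write $e_1,e_2,e_3,e_4$ for the elementary symmetric polynomials in
$a,b,c,d$. Fix a square root $p$ of $q$ and put
\[
\ep:=p-p^{-1},\qquad \rho:=p+p^{-1},\qquad [X,Y]_q:=pXY-p^{-1}YX,\qquad
\tr g:=g+g^{-1}.
\]
The space of Laurent polynomials $f[z]$ is denoted by $\FSA$.

\section{The central extension of Zhedanov's algebra}\label{sAW}

The constants of \cite{K1} are
\begin{align*}
B&:=q^{-2}(1-q)^2(e_3+qe_1),& E&:=-q^{-2}(1-q)^3(c+d),\\
D_0&:=-q^{-3}(1-q)^2(1+q)(e_4+qe_2+q^2),& F_0&:=q^{-3}(1-q)^3(1+q)(cd+q),\\
D_1&:=-q^{-3}(1-q)^2(1+q)(e_1e_4+qe_3),& F_1&:=q^{-3}(1-q)^3(1+q)(a+b)cd,\\
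C_0&:=(q-q^{-1})^2,& C_1&:=q^{-1}(q-q^{-1})^2e_4,
\end{align*}
together with
\begin{align}
Q_0:={}&q^{-4}(1-q)^2\Bigl(q^4(e_4-e_2)+q^3(e_1^2-e_1e_3-2e_2)
-q^2(e_2e_4+2e_4+e_2)\nonumber\\
&\qquad+q(e_3^2-2e_2e_4-e_1e_3)+e_4(1-e_2)\Bigr),\label{Q0}\\
G:={}&-q^{-4}(1-q)^3\Bigl((a+b)(c+d)\bigl(cd(q^2+1)+q\bigr)
-q(ab+1)\bigl((c^2+d^2)(q+1)-cd\bigr)\nonumber\\
&\qquad+(cd+e_4)(q^2+1)+(e_2+e_4-ab)q^3\Bigr).\label{G}
\end{align}
We abbreviate $S:=T_1+ab$, $\tB:=B+ES$ and $\tD_i:=D_i+F_iS$ $(i=0,1)$.

\begin{Definition}[{\cite[\S6]{K1}}]
The algebra $\AWQ$ has generators $K_0,K_1,T_1$ and relations
\begin{gather}
T_1K_0=K_0T_1,\qquad T_1K_1=K_1T_1,\qquad (T_1+ab)(T_1+1)=0,\label{r0}\\
(q+q^{-1})K_1K_0K_1-K_1^2K_0-K_0K_1^2=\tB K_1+C_0K_0+\tD_0,\label{r1}\\
(q+q^{-1})K_0K_1K_0-K_0^2K_1-K_1K_0^2=\tB K_0+C_1K_1+\tD_1,\label{r2}\\
Q+GS=Q_0,\label{r3}
\end{gather}
where
\begin{align}
Q:={}&(K_1K_0)^2-(q^2+1+q^{-2})(K_0K_1)^2
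+(q+q^{-1})\bigl(K_0^2K_1^2+C_0K_0^2+C_1K_1^2\bigr)\nonumber\\
&+\tB\bigl((q+1+q^{-1})K_0K_1+K_1K_0\bigr)
+(q+1+q^{-1})(\tD_0K_0+\tD_1K_1).\label{Q}
\end{align}
\end{Definition}

The element $Q+GS$ is called $\widetilde Q$ in \cite{K1}. It will be convenient
to have $Q$ in Zhedanov's original form. In
\[
[K_1,K_0]_q[K_0,K_1]_q
=q(K_1K_0^2)K_1+q^{-1}K_0(K_1^2K_0)-(K_1K_0)^2-(K_0K_1)^2
\]
eliminate $K_1K_0^2$ by \eqref{r2} and $K_1^2K_0$ by \eqref{r1}. The terms of
degree four then become minus those of \eqref{Q}, and we find
\begin{align}
Q={}&-[K_1,K_0]_q[K_0,K_1]_q+\tB(K_0K_1+K_1K_0)\nonumber\\
&+qC_0K_0^2+q^{-1}C_1K_1^2+(1+q)\tD_0K_0+(1+q^{-1})\tD_1K_1.\label{QZ}
\end{align}
This holds whenever \eqref{r1}, \eqref{r2} are satisfied with coefficients which
commute with $K_0$ and $K_1$.

\begin{Lemma}\label{span}
$\AWQ$ is spanned by the elements
\begin{equation}\label{basis}
K_0^l(K_1K_0)^iK_1^mT_1^j\qquad(l,m\ge0,\quad i,j\in\{0,1\}).
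\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{r0} the algebra is spanned over the central subalgebra $\CC+\CC T_1$ by
the words in $K_0,K_1$. Order these first by length and then lexicographically,
with $K_0<K_1$. Relations \eqref{r1}--\eqref{r3} express $K_1K_1K_0$,
$K_1K_0K_0$ and $K_1K_0K_1K_0$ in terms of smaller words. Hence the words which
contain none of these three strings suffice, and these are the words
$K_0^l(K_1K_0)^iK_1^m$ with $i\le1$.
\end{proof}

\section{The double affine Hecke algebra and its basic representation}\label{sH}

The algebra $\DAHA$ is generated by $T_1$, $T_0$ and an invertible element $Z$,
subject to
\begin{equation}\label{daha}
\begin{aligned}
(T_1+ab)(T_1+1)&=0,&\qquad (T_1Z+a)(T_1Z+b)&=0,\\
(T_0+q^{-1}cd)(T_0+1)&=0,& (qT_0Z^{-1}+c)(qT_0Z^{-1}+d)&=0.
\end{aligned}
\end{equation}
In particular $T_i$ is invertible, with $T_i^{-1}\in\CC+\CC T_i$. Put
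\[
Y:=T_1T_0,\qquad D:=Y+q^{-1}abcd\,Y^{-1}.
\]
The \emph{basic representation} on $\FSA$ is given by $(Zf)[z]:=zf[z]$ and
\begin{align}
(T_1f)[z]&:=-ab\,f[z]+\frac{(1-az)(1-bz)}{1-z^2}\,\bigl(f[z^{-1}]-f[z]\bigr),
\label{T1}\\
(T_0f)[z]&:=-q^{-1}cd\,f[z]+\frac{(c-z)(d-z)}{q-z^2}\,
\bigl(f[z]-f[qz^{-1}]\bigr).\label{T0}
\end{align}
In both formulas the denominator divides the difference next to it.

Let us recall why \eqref{daha} holds for these operators. The space $\FSA$ is a
free module of rank two over $\CC[z+z^{-1}]$, and $T_1$, $Z$ are linear over this
ring. We have $T_11=-ab$ and $T_1z=z^{-1}-a-b$. So $T_1$, in the basis $(1,z)$,
and $T_1Z$, in the basis $(z^{-1},1)$, have the matrices
\[
\begin{pmatrix}-ab&*\\0&-1\end{pmatrix},\qquad
\begin{pmatrix}0&1\\-ab&-a-b\end{pmatrix}.
\]
The first line of \eqref{daha} is the Cayley--Hamilton theorem for these
matrices. The second line follows in the same way over $\CC[z+qz^{-1}]$, from
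$T_01=-q^{-1}cd$ and $qT_0z^{-1}=z-c-d$, with the bases $(1,z^{-1})$ and $(z,1)$.

Let $\FSF_n$ be the span of the $z^k$ with $|k|\le n$. For $n\ge1$ identify
$\FSF_n/\FSF_{n-1}$ with $\CC^2$ by means of the basis $(z^n,z^{-n})$.

\begin{Lemma}\label{lead}
Let $n\ge1$. The operators $T_1$ and $D$ preserve every $\FSF_k$. On
$\FSF_n/\FSF_{n-1}$ they act, respectively, as
\[
\mathsf T:=\begin{pmatrix}0&-ab\\1&-1-ab\end{pmatrix}
\qquad\text{and as the scalar}\qquad \lambda_n:=q^{-n}+abcd\,q^{n-1}.
\]
The operator $Z+Z^{-1}$ maps every $\FSF_k$ into $\FSF_{k+1}$, and the induced
map $\FSF_n/\FSF_{n-1}\to\FSF_{n+1}/\FSF_n$ is the identity of $\CC^2$.
\end{Lemma}

\begin{proof}
For $f=z^{\pm n}$ the divisions in \eqref{T1}, \eqref{T0} produce finite
geometric sums. Their extreme terms show that $T_1$ and $T_0$ preserve the
filtration, and that on $\FSF_n/\FSF_{n-1}$
\[
T_1=\mathsf T,\qquad
T_0=\begin{pmatrix}-1-q^{-1}cd&q^{-n}\\-q^{n-1}cd&0\end{pmatrix},
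\qquad\text{hence}\qquad
Y=\begin{pmatrix}q^{n-1}abcd&0\\ *&q^{-n}\end{pmatrix}.
\]
Thus $D=Y+(\det Y)Y^{-1}=\operatorname{tr}Y=\lambda_n$ on this quotient. The
statement about $Z+Z^{-1}$ is clear.
\end{proof}

\section{Three identities in the centralizer of a Hecke generator}\label{sPhi}

In this section $t,u,v,w$ are invertible elements of any complex algebra such
that
\begin{equation}\label{hyp}
tuvw=p^{-1},\qquad\text{and}\qquad
k_g:=\tr g\ \text{ is a scalar for }g=t,u,v,w.
\end{equation}
The cyclic permutations of the product $tuvw$ are then also equal to $p^{-1}$.
Since $\tr t$ is a scalar, we can define a linear map by
\[
\Phi(h):=th-ht^{-1}=ht-t^{-1}h.
\]
Clearly $\Phi(xhy)=x\Phi(h)y$ if $x$ and $y$ commute with $t$. Also
$\Phi(1)=t-t^{-1}$.

\begin{Lemma}\label{Phi}
If $\tr g=k$ is a scalar, then $\tr{tg}=\tr{gt}$, this element commutes with $t$,
and
\begin{equation}\label{Phig}
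\Phi(g)=\tr{tg}-kt^{-1},\qquad \Phi(g^{-1})=kt-\tr{tg}.
\end{equation}
\end{Lemma}

\begin{proof}
For every $h$ we have $t\Phi(h)=tht-h=\Phi(h)t$. Substitution of $g=k-g^{-1}$ in
the second term of the two expressions for $\Phi(g)$ gives $\tr{tg}-kt^{-1}$ and
$\tr{gt}-kt^{-1}$, respectively. Finally $\Phi(g^{-1})=k\Phi(1)-\Phi(g)$.
\end{proof}

Put $v':=uvu^{-1}$, so that $\tr{v'}=k_v$. The four elements
\[
U:=\tr{tu},\qquad V:=\tr{tv},\qquad V':=\tr{tv'},\qquad W:=\tr{tw}
\]
commute with $t$. Hence they commute with $\theta:=p^{-1}t+pt^{-1}$ and with
\begin{gather*}
\alpha:=k_vk_w+k_u\theta,\qquad \beta:=k_uk_w+k_v\theta,\qquad
\gamma:=k_uk_v+k_w\theta,\\
\omega:=k_u^2+k_v^2+k_w^2+\theta^2+k_uk_vk_w\theta-\rho^2.
\end{gather*}

\begin{Proposition}\label{key}
We have
\begin{gather}
WU+p^{-1}V+pV'=\beta,\qquad UW+pV+p^{-1}V'=\beta,\label{lin}\\
V'V=qU^2+q^{-1}W^2-p\alpha U-p^{-1}\gamma W+\omega.\label{quad}
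\end{gather}
\end{Proposition}

\begin{proof}
We compute $Wu$, $uW$ and $V'v$, and apply $\Phi$ to the results.

Put $N:=t^{-1}w^{-1}=p\,uv$. Then $W=N^{-1}+N$. Writing $u=k_u-u^{-1}$ in $Nu$
and $uN$, we get
\[
Wu=p^{-1}v^{-1}+k_uN-pv',\qquad uW=p^{-1}v'^{-1}+k_uN-pv.
\]
By \eqref{Phig}, $\Phi(N)=k_w-t^{-1}W$. So $\Phi$ turns the first equation into
\[
W(U-k_ut^{-1})=p^{-1}(k_vt-V)+k_u(k_w-t^{-1}W)-p(V'-k_vt^{-1}),
\]
which is the first identity in \eqref{lin}. The second equation gives the same
with $UW$ instead of $WU$ and with $V$, $V'$ interchanged.

Next, \eqref{hyp} gives $v'^{-1}t^{-1}=p\,uw$, hence
$V'=p\,uw+p^{-1}w^{-1}u^{-1}$. It also gives
\[
w^{-1}v=k_vw^{-1}-(vw)^{-1}=k_vw^{-1}-p\,tu.
\]
Furthermore $utu=Uu-t^{-1}$ and $w^{-1}N=Ww^{-1}-t$, because $U=\tr{ut}$ and
$W=\tr{tw}$. Therefore the two terms of $V'v$ are
\begin{align*}
p\,uwv&=p\,u(k_wv-w^{-1}v)
=k_wN-pk_vk_wu+k_vv'^{-1}t^{-1}+q(Uu-t^{-1}),\\
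p^{-1}w^{-1}u^{-1}v&=p^{-1}w^{-1}(k_uv-uv)
=p^{-1}k_uk_vw^{-1}-k_utu-q^{-1}(Ww^{-1}-t).
\end{align*}
Their sum is
\begin{align*}
V'v={}&(qU-k_ut-pk_vk_w)\,u-(q^{-1}W-k_wt^{-1}-p^{-1}k_uk_v)\,w^{-1}\\
&+k_vv'^{-1}t^{-1}+q^{-1}t-qt^{-1}.
\end{align*}
Now apply $\Phi$ and use \eqref{Phig}. The term $-k_vV't^{-1}$ appears on both
sides, and after cancelling it we are left with
\begin{align*}
V'V={}&(qU-k_ut-pk_vk_w)(U-k_ut^{-1})
+(q^{-1}W-k_wt^{-1}-p^{-1}k_uk_v)(W-k_wt)\\
&+k_v^2+(q^{-1}t-qt^{-1})(t-t^{-1}).
\end{align*}
The last product equals $\theta^2-\rho^2$. Expanding the other two gives
\eqref{quad}.
\end{proof}

\begin{Corollary}\label{rel}
For a scalar $\kappa$, the elements $K_0:=\kappa U$ and $K_1:=W$ satisfy
\eqref{r1} and \eqref{r2} if $\tB,C_0,C_1,\tD_0,\tD_1$ are replaced,
respectively, by
\begin{equation}\label{coef}
\ep^2\kappa\beta,\qquad \ep^2\rho^2,\qquad \ep^2\rho^2\kappa^2,\qquad
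-\ep^2\rho\kappa\alpha,\qquad -\ep^2\rho\kappa^2\gamma.
\end{equation}
With the same replacements, \eqref{Q} becomes
$Q=\ep^2\kappa^2(\beta^2-\rho^2\omega)$.
\end{Corollary}

\begin{proof}
By homogeneity we may take $\kappa=1$. Linear combinations of \eqref{lin} give
\begin{equation}\label{comm}
[U,W]_q=\ep(\beta-\rho V),\qquad [W,U]_q=\ep(\beta-\rho V'),\qquad
\rho(V+V')=2\beta-UW-WU.
\end{equation}
Hypothesis \eqref{hyp} is preserved if $(u,v,w)$ is replaced by
$(v,w,tut^{-1})$. This substitution turns $(U,V,W)$ into $(V,W,U)$ and
$(\alpha,\beta,\gamma)$ into $(\beta,\gamma,\alpha)$. So the first identity in
\eqref{comm} also yields $[V,U]_q=\ep(\gamma-\rho W)$ and
$[W,V]_q=\ep(\alpha-\rho U)$. Hence the left-hand sides of \eqref{r1} and
\eqref{r2} are
\[
[W,[U,W]_q]_q=\ep^2(\beta W+\rho^2U-\rho\alpha),\qquad
[[U,W]_q,U]_q=\ep^2(\beta U+\rho^2W-\rho\gamma),
\]
as claimed. By \eqref{comm} we also have
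$[W,U]_q[U,W]_q=\ep^2\bigl(\beta(UW+WU)-\beta^2+\rho^2V'V\bigr)$. Insert this in
\eqref{QZ} and use $1+q^{\pm1}=\rho p^{\pm1}$. Then, by \eqref{quad},
\[
\ep^{-2}Q=\beta^2-\rho^2\bigl(V'V-qU^2-q^{-1}W^2+p\alpha U+p^{-1}\gamma W\bigr)
=\beta^2-\rho^2\omega.\qedhere
\]
\end{proof}

\begin{Remark}\label{proj}
If $k_t\ne\pm2$ and $\pi_+$, $\pi_-$ are the spectral idempotents of $t$, then
$\Phi(h)=(t-t^{-1})(\pi_+h\pi_++\pi_-h\pi_-)$. This is the link with \cite{K2}.
Since we never divide by $t-t^{-1}$, the case $k_t=\pm2$ (below: $ab=1$) needs no
separate treatment.
\end{Remark}

\section{The embedding of $\AWQ$ in $\DAHA$}\label{sEmb}

\begin{Proposition}\label{hom}
There is an algebra homomorphism $\psi\colon\AWQ\to\DAHA$ with
\[
\psi(K_0)=D=Y+q^{-1}abcd\,Y^{-1},\qquad \psi(K_1)=Z+Z^{-1},\qquad
\psi(T_1)=T_1.
\]
\end{Proposition}

\begin{proof}
Choose $\sigma,\tau$ with $\sigma^2=ab$ and $\tau^2=q^{-1}cd$. Put
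$\kappa:=\sigma\tau$, so that $\kappa^2=q^{-1}e_4$, and
\[
t:=-\sigma^{-1}T_1,\qquad u:=-\tau^{-1}T_0,\qquad v:=p^{-1}u^{-1}Z,\qquad
w:=Z^{-1}t^{-1}.
\]
Then $tuvw=p^{-1}$, $w^{-1}=-\sigma^{-1}T_1Z$ and
$Zv^{-1}Z^{-1}=-(p\tau)^{-1}qT_0Z^{-1}$. So \eqref{daha} implies \eqref{hyp},
with
\[
k_t=\frac{1+ab}\sigma,\qquad k_u=\frac r{q\tau},\qquad k_v=\frac\nu{p\tau},
\qquad k_w=\frac\mu\sigma,
\]
where $r:=q+cd$, $\mu:=a+b$, $\nu:=c+d$. Moreover $\kappa U=D$ and $W=Z+Z^{-1}$.
Relations \eqref{r0} therefore hold by Lemma~\ref{Phi}. In view of
Corollary~\ref{rel} it only remains to compare coefficients, which is a
commutative computation. For this we use
\[
e_1=\mu+\nu,\qquad e_2=ab+cd+\mu\nu,\qquad e_3=ab\,\nu+cd\,\mu.
\]

From $t^{-1}=k_t-t$ we get $\theta=\Theta/(p\sigma)$, where
$\Theta:=q+ab-(1-q)S$. Hence
\begin{alignat*}{2}
q\kappa\beta&=\mu r+\nu\Theta&&=e_3+qe_1-(1-q)\nu S,\\
pq\kappa\alpha&=q\mu\nu+r\Theta&&=e_4+qe_2+q^2-(1-q)rS,\\
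pq\kappa^2\gamma&=ab\,\nu r+cd\,\mu\Theta&&=e_1e_4+qe_3-(1-q)cd\,\mu S.
\end{alignat*}
Since $\ep^2=q^{-1}(1-q)^2$ and $\rho=(1+q)/p$, the five elements \eqref{coef}
are exactly $\tB,C_0,C_1,\tD_0,\tD_1$. This proves \eqref{r1} and \eqref{r2}.

For \eqref{r3}, Corollary~\ref{rel} gives
\begin{equation}\label{Qval}
Q=q^{-4}(1-q)^2\bigl(q(\mu r+\nu\Theta)^2-(1+q)^2\Omega\bigr),
\end{equation}
where
\[
\Omega:=q^2\kappa^2\omega
=ab\,r^2+cd\,\Theta^2+q(ab\,\nu^2+cd\,\mu^2)+\mu\nu r\Theta-(1+q)^2e_4.
\]
From $S^2=(ab-1)S$ we get $\Theta^2=(q+ab)^2-(1-q^2)(1+ab)S$. So \eqref{Qval} is
a constant plus a multiple of $S$. The constant is found by putting
$\Theta=q+ab$, which gives
\[
\mu r+\nu\Theta=e_3+qe_1,\qquad
\Omega=q^2(e_2-e_4)+q(e_1e_3+2e_4)+e_4(e_2-1).
\]
With these values \eqref{Qval}, expanded in powers of $q$, is \eqref{Q0}. The
terms of the last factor in \eqref{Qval} which contain $\Theta$ are
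$\bigl(q(c^2+d^2)-(1+q^2)cd\bigr)\Theta^2-(1+q^2)\mu\nu r\Theta$. So the
coefficient of $S$ in $Q$ is
\[
q^{-4}(1-q)^3\Bigl((1+q^2)\mu\nu r
-(1+q)(1+ab)\bigl(q(c^2+d^2)-(1+q^2)cd\bigr)\Bigr).
\]
This equals $-G$, as is seen by substituting $cd+e_4=cd(1+ab)$ and
$e_2+e_4-ab=\mu\nu+cd(1+ab)$ in \eqref{G}. Thus $Q=Q_0-GS$.
\end{proof}

\begin{Theorem}\label{main}
Let $K_0$ act on $\FSA$ as $D$, let $K_1$ act as multiplication by $z+z^{-1}$,
and let $T_1$ act by \eqref{T1}. This defines a faithful representation of
$\AWQ$, and the elements \eqref{basis} form a basis of $\AWQ$.
\end{Theorem}

\begin{proof}
The representation is the composition of $\psi$ with the basic representation of
$\DAHA$. By Lemma~\ref{span} it suffices to show that the elements \eqref{basis}
act as linearly independent operators. Suppose that
\[
\sum_{m=0}^M\ \sum_{j=0,1}
\bigl(f_{mj}(K_0)\,K_1^m+g_{mj}(K_0)\,K_1K_0K_1^{m-1}\bigr)\,T_1^j
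\]
acts as zero, where the $f_{mj}$, $g_{mj}$ are polynomials, the terms with
$g_{0j}$ are absent, and not all polynomials with $m=M$ vanish. For $n>M$
consider the induced map $\FSF_{n-M}/\FSF_{n-M-1}\to\FSF_n/\FSF_{n-1}$. The terms
with $m<M$ do not contribute to it, so Lemma~\ref{lead} gives
\[
\sum_{j=0,1}\bigl(f_{Mj}(\lambda_n)+g_{Mj}(\lambda_n)\,\lambda_{n-1}\bigr)\,
\mathsf T^j=0.
\]
As $\mathsf T$ is not scalar, both coefficients vanish. Fix $j$, and write
$f:=f_{Mj}$, $g:=g_{Mj}$ and $y:=q^{-1}abcd\,x^{-1}$. Then the Laurent polynomial
\[
f(x+y)+(qx+q^{-1}y)\,g(x+y)
\]
in $x$ has the infinitely many zeros $x=q^{-n}$ $(n>M)$, so it is identically
zero. The substitution $x\mapsto y$ interchanges $x$ and $y$. Apply it and
subtract: $(q-q^{-1})(x-y)\,g(x+y)=0$. Hence $g=0$, and then $f=0$. This holds
for both values of $j$, contrary to the choice of $M$.
\end{proof}

\begin{Corollary}
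The homomorphism $\psi$ is an embedding of $\AWQ$ in $\DAHA$.
\end{Corollary}

\begin{proof}
The faithful representation of Theorem~\ref{main} factors through $\psi$.
\end{proof}

\begin{Remark}
The relations were verified in $\DAHA$ itself. For this reason the faithfulness
of the basic representation of $\DAHA$ played no role. The hypothesis that $q$ is
not a root of unity entered only in the proof of Theorem~\ref{main}.
\end{Remark}

\end{document}
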